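\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FM}{\textsf{FM}}

\title{A characterization of the prefix-independent objectives with finite-memory strategies in concurrent games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the prefix-independent Borel objectives for which a player can approach the value of every finite concurrent stochastic game with finite memory. Up to equality of values in all games, they are exactly the countable unions of prefix-independent $\omega$-regular co-B\"uchi objectives. We also show: 1) apart from the empty and the full objective, no prefix-independent objective gives finite-memory $\varepsilon$-optimal strategies to both players; 2) if finite memory suffices for an objective, then concurrent games need exactly as many memory states as deterministic games in which the players move in turn. The main tool is a game in which one player bets against an arbitrary null set of a Markov chain.

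For $\omega$-regular objectives, we also determine when optimal and subgame optimal strategies can be chosen with finite memory.
\end{abstract}

\section{Introduction}

Turn-based games on finite graphs often admit simple strategies. In parity games and mean-payoff games, both players can play optimally without memory, with or without chance moves. There is also a general theory describing the objectives that admit positional or finite-memory strategies in turn-based games \cite{GZ05,CN06,BLORV20,BORV21}.

In concurrent games, the two players choose their actions simultaneously. Optimal strategies may then fail to exist, so one asks for $\varepsilon$-optimal strategies. Whether these can have finite memory has been settled one objective at a time:
\begin{itemize}
\item for co-B\"uchi objectives, positional strategies suffice \cite{CAH06};
\item for B\"uchi objectives, and hence for parity objectives, infinite memory is needed \cite{AH00};
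\item for mean-payoff objectives, infinite memory is needed \cite{BF68,CI15}.
\end{itemize}
Bordais, Bouyer and Le Roux \cite{BBL23} proved results that hold for all prefix-independent objectives. They show that if simple strategies suffice to win almost surely, then simple strategies suffice to play subgame optimally, whenever this is possible. Such transfer theorems leave open which objectives admit simple strategies in the first place.

We answer this question for $\varepsilon$-optimal strategies and all prefix-independent Borel objectives. In short, the co-B\"uchi case above is the only source of finite memory in concurrent games. Our contributions are the following.
\begin{enumerate}
\item We give a necessary condition for finite memory.
\begin{enumerate}
\item Theorem~\ref{thm:inspection}: suppose that a finite irreducible Markov chain satisfies the objective almost surely, but that one of its paths does not. Then there is a game of positive value in which every finite-memory strategy has value $0$.
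\item Corollary~\ref{cor:both}: if both players always have finite-memory $\varepsilon$-optimal strategies, then the objective is empty or full.
\end{enumerate}
\item We characterize the objectives for which finite memory suffices (Theorem~\ref{thm:main}). They are those that have, in every game, the same values as a countable union of prefix-independent objectives recognized by deterministic co-B\"uchi automata. This union can be chosen canonically, and inside the objective.
\item We determine how much memory these objectives need (Theorem~\ref{thm:lift}): exactly as much as in deterministic games where the players move in turn. So concurrency either requires infinite memory or costs no memory at all.
\item For $\omega$-regular objectives, we determine when optimal and subgame optimal strategies can be chosen with finite memory (Theorem~\ref{thm:regular}). This identifies the $\omega$-regular objectives with a neutral color that satisfy the hypothesis of the main transfer theorem of \cite{BBL23}.
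\end{enumerate}
The last item is largely assembled from known results. We do not have a characterization for optimal or subgame optimal strategies beyond $\omega$-regular objectives.

\medskip
\noindent\textbf{Related works.}
The game of Theorem~\ref{thm:inspection} is modelled on the Big Match \cite{BF68}. Lower bounds on memory for the Big Match and for its B\"uchi variant can be found in \cite{HIN25,KMST24}. The good strategies in those games are tailored to one objective. Here the objective is arbitrary, and we obtain a good strategy from Ville's characterization of null sets by martingales \cite{Ville39}, in the spirit of game-theoretic probability \cite{SV01}.

Our canonical objective is built from the finite graphs all of whose paths are winning. Ohlmann and Skrzypczak \cite{OS24} use this construction for positionality in deterministic turn-based games. There, objectives such as B\"uchi or mean-payoff are positional. The point of Theorem~\ref{thm:main} is that, in concurrent games, finite memory leaves no possibility other than this construction.

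The proof of Theorem~\ref{thm:lift} uses two existing ideas. One is to cut the arena into areas of equal value \cite{CAH06,BBL23}. The other is to view a strategy that uses finitely many distributions as a strategy in a turn-based game \cite{BBL23}. Transfers of memory in turn-based stochastic games are studied in \cite{GH10,BORV21,DM26}.

\medskip
\noindent\textbf{Structure of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:games} give the definitions. Section~\ref{sec:necessary} proves the necessary condition and Section~\ref{sec:main} the characterization. Section~\ref{sec:lift} deals with the amount of memory, and Section~\ref{sec:regular} with $\omega$-regular objectives. The longer proofs are given in full in the appendices.

\section{Preliminaries}
\label{sec:prelim}

For a finite set $S$, we write $\Dist(S)$ for the set of probability distributions on $S$, and $\Supp(\mu)$ for the support of $\mu\in\Dist(S)$.

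Let $\K$ be a finite non-empty set of colors. An \emph{objective} is a Borel set $W\subseteq\K^\omega$. It is \emph{prefix-independent} (PI) if $w\rho\in W\Leftrightarrow\rho\in W$ for all $w\in\K^*$ and $\rho\in\K^\omega$. \emph{Throughout the paper, $W$ is a PI objective.} When the colors are integers, the \emph{parity} objective requires the largest color seen infinitely often to be even. The \emph{co-B\"uchi} and \emph{B\"uchi} objectives are the cases $\K=\{0,1\}$ and $\K=\{1,2\}$.

A \emph{graph} $H$ is a finite directed graph whose vertices are colored and all have a successor. We write $L(H)\subseteq\K^\omega$ for the set of color sequences of its infinite paths, from any vertex. This set is closed, and it contains all suffixes of its elements. We say that $H$ is \emph{$W$-safe} if $L(H)\subseteq W$.

A \emph{chain} is a finite irreducible Markov chain with colored states. Its \emph{support} is the graph of its transitions of positive probability. The probability of $W$ in a chain is a harmonic function of the initial state, so it is constant. By L\'evy's 0-1 law, it is $0$ or $1$. In the second case we say that the chain \emph{satisfies} $W$.

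\section{Concurrent games and finite memory}
\label{sec:games}

\subsection{Arenas, strategies and values}

\begin{definition}[Concurrent arena]
An \emph{arena} consists of a finite set $Q$ of states, a coloring $\col:Q\to\K$, finite non-empty sets of actions $A_q$ and $B_q$ for Players $\A$ and $\B$ at each state $q$, and distributions $\delta(q,a,b)\in\Dist(Q)$ for $a\in A_q$ and $b\in B_q$. It is \emph{deterministic} if all these distributions are Dirac.
\end{definition}

This is the model of \cite{BBL23}, with the Nature states merged into $\delta$. For $x\in\Dist(A_q)$, we let $\delta(q,x,b):=\sum_a x(a)\delta(q,a,b)$.

A \emph{strategy} for Player $\A$ maps each sequence in $Q^+$ ending in $q$ to an element of $\Dist(A_q)$, and similarly for Player $\B$. It is \emph{deterministic} if it only uses Dirac distributions. Two strategies $\s_\A,\s_\B$ and a state $q$ induce a probability measure $\Prob_q^{\s_\A,\s_\B}$ on plays. We identify $W$ with the set of plays whose color sequence is in $W$.

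\begin{definition}[Values]
The \emph{value} of a strategy $\s_\A$ and the \emph{value} of a state $q$ are
\[
\chi_W[\s_\A](q):=\inf_{\s_\B}\Prob_q^{\s_\A,\s_\B}[W],
\qquad
\chi_W(q):=\sup_{\s_\A}\chi_W[\s_\A](q).
\]
The strategy $\s_\A$ is \emph{$\varepsilon$-optimal from $q$} if $\chi_W[\s_\A](q)\ge\chi_W(q)-\varepsilon$. It is \emph{optimal} if it is $0$-optimal from every state, and \emph{subgame optimal} if its continuation after every finite sequence of states is optimal.

Two objectives are \emph{equivalent} if they give the same value to every state of every arena.
\end{definition}

The infimum may be restricted to deterministic strategies of Player $\B$. By Martin's theorem \cite{Martin98}, the supremum and the infimum in the definition of $\chi_W(q)$ can be exchanged.

\subsection{Memory}

\begin{definition}[Finite memory, finite choice]
An \emph{$m$-state strategy} is given by a set $M$ of $m$ memory states, an initialization $Q\to M$, an update function $M\times Q\times Q\to M$ applied at each transition, and a distribution in $\Dist(A_q)$ for each pair in $Q\times M$ with first component $q$. It is \emph{positional} if $m=1$. A strategy has \emph{finite memory} if it is an $m$-state strategy for some $m$. It has \emph{finite choice} \cite{BBL23} if it uses finitely many distributions.
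\end{definition}

Finite memory implies finite choice. The objectives we wish to describe are the following.

\begin{definition}[\FM{} objective]
The objective $W$ is \FM{} if, for every arena, every state $q$ and every $\varepsilon>0$, Player $\A$ has a finite-memory strategy that is $\varepsilon$-optimal from $q$.
\end{definition}

We use two known facts. The first one concerns co-B\"uchi games.

\begin{proposition}[\cite{CAH06}]
\label{prop:cobuchi}
In every arena with the co-B\"uchi objective, for every $\varepsilon>0$, Player $\A$ has a positional $\varepsilon$-optimal strategy.
\end{proposition}

For the second one, fix a finite-memory strategy of Player $\A$. Player $\B$ then faces a finite Markov decision process (MDP) on the reachable pairs in $Q\times M$, each colored as its state. An \emph{end component} is a non-empty set of pairs, with a non-empty set of actions at each pair, such that these actions never leave the set and make it strongly connected. Its \emph{graph} consists of the transitions to which these actions give positive probability.

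\begin{proposition}[\cite{dA97}]
\label{prop:ec}
Under any strategy in a finite MDP, almost surely, the states and actions that occur infinitely often form an end component.
\end{proposition}

\section{A necessary condition for finite memory}
\label{sec:necessary}

In this section we show that an \FM{} objective cannot distinguish ``almost all paths'' of a chain from ``all paths''.

\begin{definition}[Support-closed objective]
The objective $W$ is \emph{support-closed} if every chain that satisfies $W$ has a $W$-safe support.
\end{definition}

The co-B\"uchi objective is support-closed. The B\"uchi objective is not: a sequence of fair coin tosses over $\{1,2\}$ satisfies it, although the path $1^\omega$ does not. A mean-payoff objective whose threshold lies strictly between the least and the greatest color is not support-closed either.

Consider a chain that satisfies $W$ and whose support $(V,E)$ is not $W$-safe. We turn it into a game in which Player $\B$ moves along the edges in the place of chance. Player $\A$ publicly orders the next move. She may check, once, whether her order is obeyed.

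\begin{definition}[Inspection game]
The states are the edges $(v,c)\in E$, colored as $v$, and two copies $\{v^\A\mid v\in V\}$ and $\{v^\B\mid v\in V\}$ of $V$. In the first copy Player $\A$ alone moves along $E$, and in the second copy Player $\B$ does.

At the state $(v,c)$, Player $\B$ chooses a successor $s$ of $v$. He \emph{obeys} if $s=c$. Player $\A$ chooses either the action $\mathsf{check}$, or a map $g$ assigning a successor to each vertex. The next state is given by the table below.
\[
\begin{array}{c|cc}
 & s=c & s\neq c\\\hline
g & (s,g(s)) & (s,g(s))\\
\mathsf{check} & s^\B & s^\A
\end{array}
\]
\end{definition}

The graph $(V,E)$ is strongly connected, and it has a path in $W$ and a path outside $W$. Since $W$ is PI, paths of both kinds start from every vertex. So Player $\A$ wins from each $s^\A$ and loses from each $s^\B$.

\begin{theorem}[Proof in Appendix~\ref{app:inspection}]
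\label{thm:inspection}
Let $p$ be the least positive transition probability of the chain. In the inspection game, some state has value at least $p/(1+p)$, while every finite-choice strategy of Player $\A$ has value $0$ from that state. In particular, every \FM{} objective is support-closed.
\end{theorem}

\begin{proof}[Sketch]
The paths outside $W$ form a null set of the chain. So there is a non-negative martingale $Y$ that tends to infinity along each of them. Player $\A$ orders the move that decreases $Y$ the most, and checks with a probability proportional to this decrease.

If Player $\B$ follows a path outside $W$, then $Y$ diverges, and a check occurs with probability $1$. Since $Y$ stays non-negative, its decreases are paid for by its increases, and these only occur when Player $\B$ disobeys. So a fixed share of the checks catch him.

Against a finite-choice strategy, Player $\B$ obeys whenever a check has positive probability. This can only happen finitely often before a check occurs. At all other steps he moves freely.
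\end{proof}

Note that the inspection game is deterministic. Applying the theorem to both players gives the following.

\begin{corollary}
\label{cor:both}
Assume that, in every deterministic arena, both players have finite-choice $\varepsilon$-optimal strategies from every state, for every $\varepsilon>0$. Then $W=\emptyset$ or $W=\K^\omega$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:inspection}, both $W$ and its complement are support-closed. The chain that draws each color uniformly and independently satisfies one of them. Its support contains every word, so that objective is $\K^\omega$.
\end{proof}

\section{From finite memory to co-B\"uchi objectives}
\label{sec:main}

We now state the characterization. It involves the part of an objective that is witnessed by finite graphs.

\begin{definition}[Core]
The \emph{core} of $W$ is
\[
\core(W):=\bigcup_{H\ W\text{-safe}}\K^*\cdot L(H).
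\]
For $n\ge1$, let $L_n$ be the union of the sets $L(H)$ over the $W$-safe graphs $H$ with at most $n$ vertices, and let $W_n:=\K^*\cdot L_n$.
\end{definition}

The objectives $W_n$ are PI and increasing. Their union is $\core(W)$, which is contained in $W$.

\begin{theorem}
\label{thm:main}
For a PI objective $W$, the following assertions are equivalent:
\begin{itemize}
\item[a.] $W$ is \FM;
\item[b.] $W$ is equivalent to $\core(W)$;
\item[c.] $W$ is equivalent to a countable union of PI objectives recognized by deterministic co-B\"uchi automata.
\end{itemize}
\end{theorem}

The proof combines Theorem~\ref{thm:inspection} with two lemmas. The first one says that, for a support-closed objective, a finite-memory strategy gains nothing from the words outside the core.

\begin{lemma}
\label{lem:samevalue}
If $W$ is support-closed and $\s_\A$ has finite memory, then $\chi_W[\s_\A]=\chi_{\core(W)}[\s_\A]$.
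\end{lemma}

\begin{proof}
Since $\core(W)\subseteq W$, it suffices to prove $\le$. Consider the MDP induced by $\s_\A$ and an initial state $q$. Call an end component \emph{bad} if its graph is not $W$-safe. Let $r$ be the maximal probability with which Player $\B$ can reach the union of the bad end components.

Suppose that Player $\B$ plays the actions of a bad end component uniformly at random. The result is a chain whose support is not $W$-safe. As $W$ is support-closed, $W$ has probability $0$ in this chain. Hence $\chi_W[\s_\A](q)\le1-r$.

Now take any strategy of Player $\B$. By Proposition~\ref{prop:ec}, with probability at least $1-r$, the play eventually follows the graph of an end component that is not bad. Such a play is in $\core(W)$. Hence $\chi_{\core(W)}[\s_\A](q)\ge1-r$.
\end{proof}

The second lemma holds for every PI objective.

\begin{lemma}[Proof in Appendix~\ref{app:core}]
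\label{lem:core}
Each $W_n$ is recognized by a deterministic co-B\"uchi automaton. In every arena, $\chi_{\core(W)}=\sup_n\chi_{W_n}$. Consequently, $\core(W)$ is \FM.
\end{lemma}

\begin{proof}[Sketch]
Player $\B$ plays in phases, against $W_n$ for larger and larger $n$. A phase ends when its colors leave $L_n$. The values $\chi_{W_n}$ converge on a finite set, so the errors of the phases can be made summable. If all phases end, the play is outside the core. The last claim follows from Proposition~\ref{prop:cobuchi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \textit{a}. By Theorem~\ref{thm:inspection}, $W$ is support-closed. By Lemma~\ref{lem:samevalue}, where $\s_\A$ ranges over finite-memory strategies,
\[
\chi_W=\sup_{\s_\A}\chi_W[\s_\A]=\sup_{\s_\A}\chi_{\core(W)}[\s_\A]\le\chi_{\core(W)}\le\chi_W .
\]
This gives \textit{b}. By Lemma~\ref{lem:core}, \textit{b} implies \textit{c}.

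Assume \textit{c}, and let $U$ be the union. Take one of the automata. Form the graph whose vertices are the pairs made of a reachable state of priority $0$ and a color by which it can be entered. Its edges follow the transitions, and we keep only the vertices that start an infinite path. Every path of this graph spells a suffix of an accepted word, so the graph is $U$-safe. Every accepted word has a suffix spelled by such a path. Hence $U=\core(U)$, and $U$ is \FM{} by Lemma~\ref{lem:core}.

Finally, a finite-memory strategy has the same value for $U$ and for $W$. Indeed, the MDP that it induces is an arena in which Player $\A$ has a single action, and $U$ and $W$ are equivalent. So a finite-memory strategy that is $\varepsilon$-optimal for $U$ is also $\varepsilon$-optimal for $W$. This gives \textit{a}.
\end{proof}

If $W$ is only support-closed, the two lemmas show that $\chi_{\core(W)}$ is exactly what finite memory can guarantee, in every game. It may be less than $\chi_W$. For instance, let $\K=\{0,1\}$ and let $W$ require the average color to tend to $1$. This objective is support-closed, and its core is $\K^*\cdot1^\omega$. It is not \FM{} \cite{CI15}. So assertion \textit{b} cannot be replaced by support-closedness.

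\section{From deterministic games to concurrent games}
\label{sec:lift}

Theorem~\ref{thm:main} does not bound the memory, which comes from an automaton depending on the arena and on $\varepsilon$. We now show that the exact amount is determined by games without chance and without simultaneous moves.

\begin{definition}[Sequential arena]
In a \emph{sequential} arena, each state has a non-empty family of non-empty sets of states. Player $\A$ picks one of these sets, and Player $\B$ then picks the next state in it. Formally, an action of Player $\B$ is a choice function on the family.

A deterministic strategy \emph{wins surely} from $q$ if all its plays from $q$ are in $W$. The objective $W$ is \emph{$m$-winnable} if, in every sequential arena, some deterministic $m$-state strategy wins surely from every state from which Player $\A$ can win surely.
\end{definition}

The usual deterministic turn-based arenas are sequential. Conversely, suppose that $W$ has a neutral color in the sense of \cite{BBL23}, that is, a color whose insertion after every letter does not affect membership in $W$. Then a sequential arena is a turn-based arena in which the sets are states of that color.

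\begin{theorem}
\label{thm:lift}
For a PI objective $W$ and $m\ge1$, the following assertions are equivalent:
\begin{itemize}
\item[a.] in every arena and for every $\varepsilon>0$, Player $\A$ has an $m$-state strategy that is $\varepsilon$-optimal from every state;
\item[b.] $W$ is \FM{} and $m$-winnable.
\end{itemize}
\end{theorem}

We first note that it is enough to win from one state. The argument is standard for PI objectives.

\begin{lemma}[Proof in Appendix~\ref{app:peel}]
\label{lem:peel}
Assume that, in every sequential arena where Player $\A$ can win surely from some state, a deterministic $m$-state strategy wins surely from some state. Then $W$ is $m$-winnable.
\end{lemma}

The main step concerns strategies that use prescribed distributions. Consider an arena and finite non-empty sets $X_q\subseteq\Dist(A_q)$. An \emph{$X$-strategy} is a strategy that, after every sequence ending in $q$, plays an element of $X_q$.

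\begin{lemma}[Proof in Appendix~\ref{app:layers}]
\label{lem:layers}
Assume that $W$ is $m$-winnable. Let $u(q)$ be the supremum of $\chi_{\core(W)}[\s_\A](q)$ over all $X$-strategies $\s_\A$. Then some $m$-state $X$-strategy $\s$ satisfies $\chi_W[\s]\ge u$ at every state.
\end{lemma}

\begin{proof}[Sketch]
In each area where $u$ is a positive constant, we consider the sequential arena in which Player $\B$ also controls chance, but may not risk leaving the area. Player $\A$ wins surely somewhere in this arena. Otherwise chance would help Player $\B$ to leave every $L_n$ again and again. We remove the winning part and iterate. The $m$-state strategies of the resulting layers are then glued together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Assume \textit{b}, and fix an arena and $\varepsilon>0$. By Lemma~\ref{lem:core}, for each state there is a finite-memory strategy that is $\varepsilon$-optimal from it for $\core(W)$. Let $X_q$ be the set of distributions that these strategies use at $q$. Then $u\ge\chi_{\core(W)}-\varepsilon=\chi_W-\varepsilon$ by Theorem~\ref{thm:main}. Lemma~\ref{lem:layers} gives \textit{a}.

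Assume \textit{a}. Then $W$ is \FM, hence support-closed. Consider a sequential arena in which Player $\A$ wins surely from $q$. Take an $m$-state strategy of positive value from $q$, and let Player $\B$ play uniformly at random. We obtain a finite Markov chain on pairs in $Q\times M$, one of whose bottom strongly connected components satisfies $W$. The support of this component is $W$-safe.

At each pair of the component, select one set that the strategy plays with positive probability. Every choice of Player $\B$ in that set stays in the component. So we obtain a deterministic $m$-state strategy that wins surely when started in the component. We conclude by Lemma~\ref{lem:peel}.
\end{proof}

\noindent\textbf{A positional objective that is not $\omega$-regular.}
Let $\K=\{-1,+1\}$, and let $W$ be the set of words whose finite factors have sums bounded from above. For each $N$, the words whose factors all have sum at most $N$ are the paths of a finite graph, which records the largest sum of a suffix. Hence $W=\core(W)$.

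If Player $\A$ wins surely in a sequential arena, she keeps the mean payoff non-positive. By \cite{EM79}, she has a positional strategy under which all reachable cycles have non-positive sum, and this strategy wins $W$. By Theorem~\ref{thm:lift}, $W$ has positional $\varepsilon$-optimal strategies in all concurrent games. In contrast, bounding only the sums of the \emph{prefixes} gives an objective that is not support-closed.

\medskip
We also obtain closure under union, a property studied for turn-based games since \cite{Kop06}.

\begin{corollary}
If the PI objectives $W^1,W^2,\dots$ all satisfy assertion \textit{a} of Theorem~\ref{thm:lift} with the same $m$, then so does $U:=\bigcup_i\core(W^i)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:core} and Theorem~\ref{thm:main}, $U$ is \FM. Suppose that Player $\A$ wins $U$ surely from some state of a sequential arena. There are countably many graphs $H$ that are $W^i$-safe for some $i$. For one of them, she can force $L(H)$ from some state. Otherwise, Player $\B$ could produce, infinitely often for each $H$, a factor that is not a prefix of a word of $L(H)$, and the play would be outside $U$.

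So she wins some $W^i$ surely from some state, and she can do so with a deterministic $m$-state strategy. The plays of this strategy form a finite $W^i$-safe graph, hence they are in $U$. We conclude by Lemma~\ref{lem:peel} and Theorem~\ref{thm:lift}.
\end{proof}

\section{Application to $\omega$-regular objectives}
\label{sec:regular}

For $\omega$-regular objectives, no equivalence is needed in the characterization, and we can also treat the two notions of optimality considered in \cite{BBL23}. We say that $W$ has \emph{index} $[i,j]$ if it is recognized by a deterministic parity automaton with priorities in $\{i,\dots,j\}$.

\begin{theorem}[Proof in Appendix~\ref{app:regular}]
\label{thm:regular}
Let $W$ be an $\omega$-regular PI objective.
\begin{enumerate}
\item $W$ is \FM{} if and only if it has index $[0,1]$.
\item Every arena with an optimal strategy has a finite-memory one if and only if $W$ has index $[1,2]$.
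\item Every arena with a subgame optimal strategy has a finite-memory one if and only if $W$ has index $[0,2]$.
\end{enumerate}
\end{theorem}

A strategy is \emph{subgame almost-surely winning} if all its continuations have value $1$ from every state. Following \cite{BBL23}, an objective is \textsf{PSAW} if every arena with such a strategy has a positional one, and \textsf{PSAWT} if this holds for turn-based stochastic arenas.

\begin{corollary}
An $\omega$-regular PI objective with a neutral color is \textsf{PSAW} if and only if it is \textsf{PSAWT} and has index $[0,2]$.
\end{corollary}

\begin{proof}
A \textsf{PSAW} objective is \textsf{PSAWT}. It has index $[0,2]$, because the counterexample used for item 3 has a subgame almost-surely winning strategy. Conversely, item 3 provides a subgame optimal strategy with finite memory, hence with finite choice. For a \textsf{PSAWT} objective with a neutral color, \cite[Theorem~5]{BBL23} turns such a strategy into a positional one.
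\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:inspection}}
\label{app:inspection}

Let $P$ be the transition matrix of the chain, and fix a vertex $v_0$. In this proof, all paths start from $v_0$, and $\Prob$ is the law of the chain started at $v_0$.

\subsection{A martingale}

Let $N$ be the set of infinite paths whose colors are not in $W$. Since $\Prob[N]=0$, there are open sets $U_k\supseteq N$ with $\Prob[U_k]\le2^{-k}$. For a finite path $h$, let
\[
Y(h):=\sum_{k\ge1}\Prob[U_k\mid h].
\]
This sum is finite because $h$ has positive probability. We have $Y\ge0$ and $Y(v_0)\le1$. If $h$ ends in $v$, then $Y(h)=\sum_sP(v,s)\,Y(hs)$. Along a path of $N$, each term of the sum is eventually $1$, since $U_k$ is open. So $Y$ tends to infinity along every path of $N$.

Let $c(h)$ be a successor $s$ of $v$ that minimizes $Y(hs)$, and let $f(h):=Y(h)-Y(hc(h))$. Then $0\le f(h)\le Y(h)$. Moreover,
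\[
f(h)=\sum_sP(v,s)\bigl(Y(hs)-Y(hc(h))\bigr),
\]
and all terms of this sum are non-negative. Therefore
\begin{equation}
\label{eq:increments}
Y(hc(h))=Y(h)-f(h),
\qquad
Y(hs)\le Y(h)+\frac{f(h)}{p}\quad\text{for every successor }s.
\end{equation}

\subsection{The value is at least $p/(1+p)$}

The initial state is $(v_0,c(v_0))$. Fix $\eta>0$. For a path $h_t=v_0\cdots v_t$ with prefixes $h_0,\dots,h_t$, let
\[
F_t:=\min\Bigl\{1,\ \eta\sum_{i\le t}f(h_i)\Bigr\},
\qquad F_{-1}:=0,
\qquad w_t:=F_t-F_{t-1}.
\]
Suppose that no check has occurred, and that the first components of the states seen so far form $h_t$. Player $\A$ checks with probability $w_t/(1-F_{t-1})$, or with probability $1$ if $F_{t-1}=1$. Otherwise she plays a map $g$ with $g(s)=c(h_ts)$ for every successor $s$ of $v_t$. Thus the state at step $t$ is $(v_t,c(h_t))$. From a state $s^\A$, she follows a path in $W$.

Fix a deterministic strategy of Player $\B$. As long as no check occurs, the sequence of states is determined. So the strategy defines a single infinite path $v_0v_1\cdots$. The check occurs at step $t$ with probability $w_t$. Let $O$ be the sum of the $w_t$ over the steps at which Player $\B$ obeys, and let $D$ be the sum over the other steps. Then $O+D\le1$.

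If $O+D<1$, then $\sum_tf(h_t)\le1/\eta$. By \eqref{eq:increments}, $Y$ is bounded along the path, so the path is not in $N$. In this case Player $\A$ wins when she never checks. If $O+D=1$, she checks with probability $1$. In both cases, she loses with probability at most $O$.

It remains to bound $O$. Let $t$ be a step with $w_t>0$. Then $F_{t-1}<1$, so $w_i=\eta f(h_i)$ for all $i<t$. Let $O_{<t}$ be the part of $O$ that comes from the steps before $t$. Summing \eqref{eq:increments} over these steps gives
\[
\eta Y(h_t)\le\eta-O_{<t}+\frac Dp .
\]
Since $w_t\le\eta f(h_t)\le\eta Y(h_t)$, we get $O_{<t}+w_t\le\eta+D/p$. This holds at every step with $w_t>0$, so
\[
O\le\eta+\frac Dp\le\eta+\frac{1-O}{p},
\qquad\text{that is,}\qquad
O\le\frac{1+p\eta}{1+p}.
\]
Letting $\eta$ tend to $0$, the value of the initial state is at least $p/(1+p)$.

\subsection{Finite-choice strategies have value $0$}

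Let $\s_\A$ have finite choice. There is $\gamma>0$ such that, after every history, the probability of a check is either $0$ or at least $\gamma$.

Player $\B$ maintains a \emph{target}, which is an infinite path from the current vertex whose colors are not in $W$. If $\s_\A$ checks with probability $0$ after the current history, he follows the target. Otherwise he obeys, and picks a new target from the vertex that he reaches. From a state $s^\B$, he follows a path outside $W$.

No state $s^\A$ is ever reached. If a check occurs, Player $\A$ loses. Each change of target comes with a check of probability at least $\gamma$. So almost every play without a check has finitely many changes of target. Such a play follows its last target forever, and is not in $W$. Hence $W$ has probability $0$. \qed

\section{Proof of Lemma~\ref{lem:core}}
\label{app:core}

\subsection{The automaton}

Up to isomorphism, there are finitely many $W$-safe graphs with at most $n$ vertices. Let $H_n$ be their disjoint union, which may be empty. Then $L_n=L(H_n)$.

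The automaton reads colors. It stores the set of endpoints of the paths of $H_n$ that spell the word read since the last reset. When this set becomes empty, it visits priority $1$ and resets. All its other states have priority $0$.

If there are finitely many resets, then the suffix after the last one is in $L_n$, by K\"onig's lemma. Conversely, suppose that the suffix from position $k$ is in $L_n$. Then so is every later suffix, and there is at most one reset after position $k$. So the automaton recognizes $W_n$.

\subsection{The values}

Fix an arena. Let $v_n:=\chi_{W_n}$ and $v:=\sup_nv_n$. Clearly $v\le\chi_{\core(W)}$.

An \emph{$n$-phase} from $q_0$ lasts until the least $T\ge1$ such that $\col(q_0)\cdots\col(q_T)$ is not a prefix of a word of $L_n$. Give it the payoff $v_n(q_T)$, or the payoff $1$ if there is no such $T$. This is a safety game on a finite arena: take the product with the subset construction, and draw a winning or a losing sink at time $T$. In particular, it is determined.

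Its value is at most $v_n(q_0)$. Indeed, Player $\A$ can play almost optimally during the phase, and then almost optimally for $W_n$ from $q_T$. If the phase never ends, the play is in $L_n$. So she secures $W_n$ with a probability arbitrarily close to the value of the phase.

Fix $\varepsilon>0$ and positive numbers $\eta_j$ with $2\sum_{j\ge0}\eta_j\le\varepsilon$. Since $Q$ is finite, there is an increasing sequence $(n_j)$ with $v-v_{n_j}\le\eta_j$ at all states. Player $\B$ plays consecutive phases. Phase $j$ is an $n_j$-phase, starts where the previous one ended, and is played $\eta_j$-optimally.

Let $Z_j$ be the value of $v$ at the state where phase $j$ starts, and let $Z_j:=1$ if an earlier phase lasts forever. Against any strategy of Player $\A$, we have $\mathbb{E}[Z_{j+1}]\le\mathbb{E}[Z_j]+2\eta_j$. So the probability that some phase lasts forever is at most $v(q_0)+\varepsilon$.

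Consider a play in $\core(W)$. For some $n$, all its suffixes from some position on are in $L_n$. A phase that starts after this position, with $n_j\ge n$, never ends. So some phase of the play lasts forever. Hence $\chi_{\core(W)}\le v+\varepsilon$.

\subsection{Finite memory}

Given $\varepsilon>0$, choose $n$ with $v_n\ge v-\varepsilon/2$. Apply Proposition~\ref{prop:cobuchi} to the product of the arena with the automaton for $W_n$. We obtain a finite-memory strategy that secures $W_n\subseteq\core(W)$ with probability at least $v-\varepsilon$. \qed

\section{Proofs from Section~\ref{sec:lift}}

We use the following observation twice. Suppose that a deterministic $m$-state strategy wins surely from some state of a sequential arena, and let $Z\subseteq Q\times M$ be the set of pairs that it can reach from there. Since $W$ is PI, the strategy wins surely from every pair of $Z$. We call the projection of $Z$ on $Q$ a \emph{layer}. For each state $q$ of the layer, we fix an \emph{entry memory} $m_q$ with $(q,m_q)\in Z$.

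\subsection{Proof of Lemma~\ref{lem:peel}}
\label{app:peel}

Let $R$ be the set of states from which Player $\A$ can win surely. Since $W$ is PI, a surely winning strategy only picks subsets of $R$, so we discard all other sets. We partition $R$ into layers. Let $C\subsetneq R$ be the union of the layers built so far.

If some $q\in R\setminus C$ has a set contained in $C$, then $\{q\}$ is the next layer, and Player $\A$ picks this set at $q$. Otherwise, consider the arena on $R\setminus C$ in which each set $S$ is replaced by $S\setminus C$. This only restricts Player $\B$, so Player $\A$ can still win surely. The hypothesis gives an $m$-state strategy, and hence the next layer.

Player $\A$ follows the strategy of the current layer, and switches to the entry memory whenever the layer changes. A play can only move to an earlier layer. So it eventually stays in one layer, where it is winning. \qed

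\subsection{Proof of Lemma~\ref{lem:layers}}
\label{app:layers}

For $x\in X_q$ and $b\in B_q$, let $u(q,x,b):=\sum_{q'}\delta(q,x,b)(q')\,u(q')$. Since $\core(W)$ is PI, conditioning on the first step gives
\[
u(q)=\max_{x\in X_q}\ \min_{b\in B_q}u(q,x,b).
\]
Call $x$ \emph{preserving} at $q$ if it attains this maximum.

\paragraph{Construction of the layers.}
Fix a positive value $r$ of $u$. We partition $u^{-1}(r)$ into layers. Let $R\neq\emptyset$ be the set of its states that are not yet in a layer. For $q\in R$ and $x$ preserving at $q$, say that $b$ \emph{stays} if $\Supp(\delta(q,x,b))\subseteq R$. Let $S(q,x)$ be the union of these supports over the actions $b$ that stay.

If some $S(q,x)$ is empty, then $\{q\}$ is the next layer, and Player $\A$ plays $x$ at $q$, with an arbitrary entry memory. Otherwise, the sets $S(q,x)$ define a sequential arena on $R$.

\medskip
\noindent\emph{Claim. In this sequential arena, Player $\A$ can win surely from some state.}

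\medskip
Suppose not. Since $L_n\subseteq W$, she cannot force $L_n$ from any state. The set $L_n$ is closed and the arena is finite. So there is $\ell_n\ge1$ such that, from every state, Player $\B$ can force the colors seen within $\ell_n$ steps not to be a prefix of a word of $L_n$.

As the sets $X_q$ are finite, there is $0<\gamma\le r$ with the following two properties. First, every non-preserving $x$ at a state $q\in R$ has a reply $b$ with $u(q,x,b)\le r-\gamma$. Second, every positive probability $\delta(q,x,b)(q')$ is at least $\gamma$.

Fix an $X$-strategy and an initial state in $R$. At each step, Player $\B$ knows which $x$ is played. He replies as follows.
\begin{itemize}
\item While $x$ is preserving, he plays actions that stay, in \emph{attempts} of $\ell_n$ steps, starting with $n=1$. During an attempt, he picks an action whose support contains the state prescribed by his strategy in the sequential arena. If chance draws another state, he plays arbitrary staying actions until the attempt ends. The attempt \emph{succeeds} if its colors are not a prefix of a word of $L_n$. He increments $n$ after each success.
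\item At the first non-preserving $x$, he plays $b$ with $u(q,x,b)\le r-\gamma$. From the next state $q'$, he holds the probability of $\core(W)$ to at most $u(q')+\gamma/2$. This is possible by definition of $u$.
\end{itemize}

With probability at least $\gamma^{\ell_n}$, an attempt succeeds or meets a non-preserving $x$. So almost every play with only preserving distributions contains a successful attempt for every $n$. These attempts occur later and later, and the sets $L_n$ are increasing, so such a play is not in $\core(W)$. Given that a non-preserving distribution is played, $\core(W)$ has probability at most $r-\gamma/2$.

Hence every $X$-strategy has value at most $r-\gamma/2$ from this state. This contradicts $u=r$ on $R$, and proves the claim.

\medskip
Since $W$ is $m$-winnable, the claim yields a deterministic $m$-state strategy, a set $Z$ of pairs, and the next layer. At each pair $(q,\mu)\in Z$, we fix a preserving $x$ such that $S(q,x)$ is the set picked by this strategy.

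\paragraph{The strategy.}
All layers use the same $m$ memory states. At a state with $u=0$, the strategy $\s$ plays a fixed element of $X_q$, which is necessarily preserving. In a layer, it plays the distribution $x$ chosen above.

On a transition from a state $q$ of a layer to a state $q'\in S(q,x)$, the memory is updated by the rule of that layer. On every other transition, and initially, it is set to the entry memory of the new state. At states with $u=0$, the entry memory is arbitrary. In this way, whenever the current layer comes with a set $Z$, the current pair is in $Z$.

\paragraph{Its value.}
Consider an end component of the MDP induced by $\s$. At a pair of the component where $u$ is maximal, $\s$ plays a preserving distribution, so $u$ is also maximal at all successors in the component. By strong connectivity, $u$ is a constant $r$ on the component.

Suppose that $r>0$. Take the earliest layer that meets the component, and let $R$ be the remaining set at the time this layer was built. All states of the component are in $R$. So, at a pair of the component whose state is in this layer, all actions of the component stay.

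In particular, $S(q,x)$ is not empty, and the layer comes from the claim. The successors of the pair in the component have their state in $S(q,x)$. They are thus obtained by the update rule of the layer, and belong to $Z$. By strong connectivity, the whole component is in $Z$, and each path of its graph is a play of the strategy of the layer. So this graph is $W$-safe.

Now fix a strategy of Player $\B$ and an initial state $q_0$. By Proposition~\ref{prop:ec}, almost surely, $u(q_t)$ is eventually constant, and the play is in $W$ if this constant is positive. Since $\s$ only plays preserving distributions, $u(q_t)$ is a submartingale with values in $[0,1]$. Therefore
\[
\Prob[W]\ge\mathbb{E}\bigl[\lim_tu(q_t)\bigr]\ge u(q_0).\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:regular}}
\label{app:regular}

We use the following known results.
\begin{itemize}
\item[(i)] If an $\omega$-regular PI objective does not have index $[0,1]$ (resp.\ $[1,2]$, resp.\ $[0,2]$), then there are non-empty words $w_k$, for $k$ in $\{1,2\}$ (resp.\ $\{0,1\}$, resp.\ $\{1,2,3\}$), such that $w_{k_0}w_{k_1}\cdots\in W$ if and only if $\limsup_ik_i$ is even. This is the flower lemma \cite{Wagner79,NW98}, combined with prefix-independence.
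\item[(ii)] A B\"uchi game with an optimal strategy has a positional one. Some co-B\"uchi game has an optimal strategy but no subgame optimal one, and hence no finite-choice optimal one. See \cite{BBL22} and \cite[Section~6 and Theorem~4]{BBL23}.
\item[(iii)] A co-B\"uchi game with a subgame optimal strategy has a positional one. The same holds for every non-empty \textsf{PSAW} objective \cite[Corollary~1 and Theorem~2]{BBL23}.
\end{itemize}

\subsection{The conditions are sufficient}

Take the product of the arena with an automaton of the given index, all of whose states are reachable. Since $W$ is PI, every state of the automaton recognizes $W$. So the product has the same values as the arena, and it inherits optimal and subgame optimal strategies. Conversely, a positional strategy in the product is a finite-memory strategy in the arena.

Items 1 and 2 now follow from Proposition~\ref{prop:cobuchi} and from (ii). For item 3, by (iii), it suffices to show that the parity objective with colors $\{0,1,2\}$ is \textsf{PSAW}.

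Consider such a game with a subgame almost-surely winning strategy. Let $C$ be the least set of states that contains the states of color $2$, and that contains $q$ whenever, for every $b\in B_q$, some $a\in A_q$ leads to $C$ with positive probability. If Player $\A$ plays uniformly on $C$, then from every state of $C$, color $2$ is seen within $|Q|$ steps with a probability bounded away from $0$.

Turn the states of $C$ into sinks of color $0$. This gives a co-B\"uchi game, in which the original strategy is still subgame almost-surely winning. By (iii), that game has a positional subgame almost-surely winning strategy. Player $\A$ uses it outside $C$, and plays uniformly on $C$. Almost surely, a play that visits $C$ infinitely often sees color $2$ infinitely often, and any other play eventually sees only color $0$.

\subsection{The conditions are necessary}

For item 1, take the words $w_1,w_2$ given by (i). The chain that repeatedly spells one of them, chosen by a fair coin, satisfies $W$. Its support contains $w_1^\omega\notin W$. By Theorem~\ref{thm:inspection}, $W$ is not \FM.

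For items 2 and 3, we use the words of (i) to simulate a parity game. Replace each state of color $k$ by a path spelling $w_k$, whose last state carries the original interaction. The resulting game with objective $W$ has the same values. Optimal, subgame optimal and finite-choice strategies translate in both directions. Item 2 thus follows from the co-B\"uchi game of (ii).

For item 3, we use a parity game of the kind given in \cite{AH00}. It has three states $q_1,q_2,q_3$, of colors $1,2,3$. The states $q_2$ and $q_3$ return to $q_1$, where the transitions are as follows.
\[
\begin{array}{c|cc}
 & \mathsf{left} & \mathsf{right}\\\hline
\mathsf{wait} & q_2 & q_1\\
\mathsf{check} & q_3 & q_2
\end{array}
\]
After $k$ visits to $\{q_2,q_3\}$, let Player $\A$ check with probability $2^{-k}$. The next visit to this set occurs almost surely, and it is a visit to $q_3$ with probability at most $2^{-k}$. By the Borel--Cantelli lemma, this strategy is subgame almost-surely winning.

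Against a finite-choice strategy, Player $\B$ plays $\mathsf{left}$ when a check has positive probability, and $\mathsf{right}$ otherwise. If he plays $\mathsf{left}$ infinitely often, then almost surely $q_3$ is visited infinitely often. Otherwise the play eventually stays in $q_1$. So every finite-choice strategy has value $0$. \qed

\end{document}
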